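\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Wr}{\mathbin{\mathrm{wr}}}
\newcommand{\PL}{\operatorname{PL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\str}[1]{\langle#1\rangle}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Claim}[Th]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Distorting and intersecting subgroups of $F$]{Distorting and intersecting subgroups of \\ Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65 (20F10, 20F16, 20E22)}

\begin{abstract}
We prove that Thompson's group $F$ has finitely generated subgroups of at least
exponential distortion, that all its finitely generated solvable subgroups are at
most polynomially distorted, and that the subgroup intersection problem is
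undecidable in $F$ and in the metabelian group $(\Z \Wr \Z)^3.$
\end{abstract}

\maketitle

In 1999 V.~Guba and M.~Sapir asked how badly a finitely generated subgroup of
Thompson's group $F$ can be distorted \cite{GS}. In \cite[Problem 6.10]{Sap} the
question is split into three: does $F$ contain (a) a distorted copy of itself,
(b) a finitely generated subgroup of more than polynomial distortion, (c) a finitely
generated subgroup of non-recursive distortion, that is, one with undecidable
membership problem? Golan recently answered (a) in the negative \cite{Gol}.
Polynomial distortion of arbitrarily large degree occurs among solvable subgroups of
$F$ \cite{GS}, even among subgroups of the restricted wreath product $\Z \Wr \Z$
\cite{DO}, and as far as we know nothing larger has been found. Riley \cite{Ril}
constructed exponentially distorted subgroups in the wreath products of $\Z$ by a
free group of rank two and by $\Z \Wr \Z,$ but neither of these wreath products
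embeds in $F.$

Our first aim is to answer (b) in the affirmative, and to determine exactly where
large distortion begins. We prove a dichotomy for an arbitrary finitely generated
group $G$ of increasing piecewise linear homeomorphisms of $[0,1]$
(Theorem~\ref{dichotomy}). If $G$ is solvable, then all its finitely generated
subgroups are at most polynomially distorted. If it is not, then it has a
three-generated subgroup of at least exponential distortion. We also show that every
finitely generated solvable subgroup of $F$ is at most polynomially distorted in $F,$
and so has decidable membership problem. Bleak, Brough and Hermiller \cite{BBH}
proved decidability for a special family of solvable subgroups. Thus (c) has a
negative answer for solvable subgroups; we do not settle it in general.

Our second aim is to exhibit undecidable problems about finitely generated subgroups
of $F.$ Undecidability is known for the elementary theory of $F$ \cite{BT}, for
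systems of equations \cite{EL} and for membership in submonoids \cite{LSZ}. We show
that no algorithm decides whether two finitely generated subgroups of $F$ intersect
trivially, and that the product of two such subgroups can be a non-recursive set
(Theorem~\ref{inter}). Both facts hold already in the subgroup $(\Z \Wr \Z)^3.$ This
gives a negative solution of the subgroup and coset intersection problems for
finitely generated metabelian groups, which were left open in \cite{BMO,Dong}. By
contrast, both problems are decidable in abelian-by-cyclic groups \cite{Dong}, and
membership is decidable in all finitely generated metabelian groups \cite{Rom}.

Let $\PL_+([0,1])$ denote the group of increasing piecewise linear homeomorphisms of
$[0,1]$ with finitely many breakpoints. Then $F$ consists of those maps whose
breakpoints are dyadic and whose slopes are powers of two; see \cite{CFP} for its
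basic properties. Maps act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h.$ The set
of points moved by $g$ is denoted by $\supp(g),$ so that $\supp(g^h)=\supp(g)h.$

We write $|g|_G$ for the word length in a finitely generated group $G.$ The
{\it distortion} of a finitely generated subgroup $H$ of $G$ is the function
$$
\Delta(n)=\max\{|h|_H : h \in H,\ |h|_G \le n\}.
$$
It is {\it at most polynomial} if it is bounded by a polynomial, and {\it at least
exponential} if $\Delta(n) \ge c^n$ for some $c>1$ and all large $n.$ Neither property
depends on the generating sets.

Both of our constructions use the following remark.

\begin{Lem} \label{inj}
Let $\nu$ be an endomorphism of a free abelian group $E.$ Then $1-3\nu$ is injective,
and for all $e \in E$ and $k \ge 1$
\begin{equation} \label{geom}
e-3^k e\nu^k=(e+3e\nu+\dots+3^{k-1}e\nu^{k-1})(1-3\nu).
\end{equation}
\end{Lem}

\begin{proof}
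If $y=3y\nu,$ then $y=3^k y\nu^k$ is divisible by $3^k$ for every $k,$ whence $y=0.$
The right-hand side of \eqref{geom} telescopes.
\end{proof}

The distorted subgroup will lie in Brin's group $B$ \cite{Brin}, which has the
presentation
$$
B=\str{s,w \mid [w_i^{\,w_k^m},w_j]=1 \ \ (i<k,\ j<k,\ m \ne 0)},
\qquad \text{where } w_i=w^{s^i}\ (i \in \Z);
$$
see \cite[Section 2.4]{BBH}. Put
$$
t=s^2,\qquad a=w_0,\qquad b=w_0^{\,w_1},\qquad r=b\,(b^t)^{-3}.
$$

Let $J=(\frac14,\frac34).$ Choose a map $s \in F$ taking $(\frac38,\frac58)$ onto $J,$
and a map $w \in F$ with support in $J$ taking $\frac38$ to $\frac58.$ Then the
intervals $Js^{-1}w^m,$ where $m \in \Z,$ are pairwise disjoint subsets of $J.$ If
$i,j<k,$ the supports of $w_i$ and $w_j$ lie in $Js^{k-1},$ and every non-zero power of
$w_k$ moves this interval off itself. Hence the relations of $B$ hold, and we have a
homomorphism $B \to F.$ We denote elements of $B$ and their images by the same letters.

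Let $U=Js$ and $L=Jw_1.$ Then $\supp(a) \subseteq J$ and $\supp(b) \subseteq L.$ The
intervals $J$ and $L$ are disjoint subsets of $U,$ and
\begin{equation} \label{pp}
\text{the intervals } Ut^{-1}a^m\ (m \in \Z) \text{ are pairwise disjoint subsets of } J.
\end{equation}
Let $\Gamma$ be the subgroup of $F$ generated by $t$ and $a.$

\begin{Lem} \label{tree}
If $g \in \Gamma$ and $Lg$ meets $L,$ then $g$ fixes every point of
$\Omega=\bigcup_{j \ge 0} Lt^j.$
\end{Lem}

\begin{proof}
For $j \ge 1$ we have $Ut^{-j} \subseteq Ut^{-1} \subseteq J,$ so $Lt^j$ is disjoint
from $U.$ In particular, $a$ fixes $\Omega$ pointwise. Call a product
$$
h=(t^{-1}a^{m_k}) \cdots (t^{-1}a^{m_1})\,t^m \qquad (k \ge 0,\ m \ge 0,\ m_i \in \Z)
$$
{\it reduced} if $k=0,$ or $m=0,$ or $m_1 \ne 0.$

Let $h$ be reduced. If $k \ge 1,$ then $Lh \subseteq Ut^{-1}a^{m_1}t^m$ by \eqref{pp}.
For $m=0$ the latter interval lies in $J.$ For $m>0$ it is disjoint from $U,$ since
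$Ut^{-1}a^{m_1}$ is disjoint from $Ut^{-1} \supseteq Ut^{-m}.$ Together with the case
$k=0$ treated above, this shows that $Lh$ meets $L$ only if $k=m=0,$ and that $Lh$ is
disjoint from $U$ whenever $m>0.$

In fact, all of $\Omega h$ is disjoint from $U$ when $m>0.$ This is clear for $k=0.$ If
$k \ge 1$ and $h'$ is obtained from $h$ by deleting the first bracket, then
$\Omega h=Lh \cup \Omega h',$ because $a$ fixes $\Omega$ pointwise; and induction on $k$
applies.

It remains to show that every element of $\Gamma$ agrees on $\Omega$ with a reduced
product. It suffices to check this for $ht^{\pm1}$ and $ha^{\pm1},$ where $h$ is
reduced. The product $ht^{-1}$ is reduced (if $m=0,$ it has a new last bracket
$t^{-1}a^0$). The product $ht$ is reduced unless $k \ge 1$ and $m=m_1=0,$ in which case
it equals the reduced product of the first $k-1$ brackets. The product $ha^{\pm1}$ is
reduced if $k \ge 1$ and $m=0.$ In all other cases $\Omega h$ is disjoint from $J,$ and
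$ha^{\pm1}$ agrees with $h$ on $\Omega.$
\end{proof}

\begin{Prop} \label{exp}
The subgroup $H=\str{t,a,r}$ of $B$ has at least exponential distortion in every
finitely generated group containing $B.$ Its image in $F$ has at least exponential
distortion in $F.$
\end{Prop}

\begin{proof}
For $n \ge 0$ let $c_n=t^n b t^{-n}$ and $f_n=[c_n,a].$ The length of $f_n$ in $B$ grows
at most linearly.

We first check, working in $B,$ that $f_n \in H.$ By the defining relations, the element
$c_i=w_{-2i}^{\,w_{1-2i}}$ commutes with $w_j$ for all $j \le -2i.$ Hence the $c_i$
commute with each other, and $c_0$ commutes with $a.$ Since
$t^irt^{-i}=c_ic_{i-1}^{-3},$ the element
$$
\rho=\prod_{i=1}^n (t^i r t^{-i})^{3^{n-i}}=c_0^{-3^n}c_n
$$
lies in $H,$ and so does $f_n=[\rho,a].$

Both statements will follow once we show that every word in $t,a,r$ that represents the
image of $f_n$ in $F$ has length at least $3^n-1.$ So from now on we work in $F.$

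By Lemma \ref{tree}, the set $X=\{Lg : g \in \Gamma\}$ consists of pairwise disjoint
intervals, and for $x=Lg$ both the map $b_x=b^g$ and the interval $xp=Ltg$ depend only on
$x.$ The maps $b_x$ are non-trivial and have disjoint supports. So they form a basis of a
free abelian group $E,$ which we write additively, and $\Gamma$ permutes this basis by
conjugation. The rule $b_x \mapsto b_{xp}$ defines an endomorphism $p$ of $E$ commuting
with the action of $\Gamma,$ and $r=b_L(1-3p).$ Moreover, $E \cap \Gamma$ is trivial: an
element of $E$ preserves every $x \in X,$ and an element of $\Gamma$ preserving $x$ fixes
it pointwise.

A word of length $\ell$ in $t,a,r$ can be rewritten as a product of at most $\ell$
conjugates of $r^{\pm1}$ by elements of $\Gamma,$ followed by an element of $\Gamma.$ If
the word represents $f_n \in E,$ the last factor is trivial. Therefore $f_n=y(1-3p)$ for
some $y \in E$ whose coefficients have absolute values summing to at most $\ell.$

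Put $x_i=Lt^{-i}.$ Then $f_i=b_{x_ia}-b_{x_i},$ whence $f_ip=f_{i-1}$ for $i \ge 1$ and
$f_0=0.$ By Lemma \ref{inj}, the only possibility for $y$ is
$$
y=\sum_{i=1}^n 3^{n-i}(b_{x_ia}-b_{x_i}).
$$
The intervals $x_1,\dots,x_n$ are distinct and lie in $Ut^{-1},$ and their images under
$a$ lie outside $Ut^{-1}.$ Thus no cancellation occurs, and
$\ell \ge 2(1+3+\dots+3^{n-1})=3^n-1.$
\end{proof}

We turn to solvable groups. The starting point is the theorem of Davis and Olshanskii
\cite[Theorem 1.2]{DO}: {\it if $A$ is a finitely generated abelian group, then every
finitely generated subgroup of $A \Wr \Z$ has at most polynomial distortion.} To carry it
through iterated wreath products, we have to control normal subgroups as well.

Let $P$ be a finitely generated group, $N$ a normal subgroup of $P$ and $Y$ a finite
subset of $N.$ The {\it cost} of $f \in N$ is the least value of $\sum_j (1+|g_j|_P)$
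over all expressions
$$
f=y_1^{g_1} \cdots y_k^{g_k} \qquad (y_j \in Y^{\pm1},\ g_j \in P),
$$
and is infinite if there is no such expression. The cost is subadditive, and $|f|_P$ is at
most a constant multiple of it. If $Y$ generates $N$ as a normal subgroup, then replacing
$Y$ by another finite set with this property, or changing the generators of $P,$ changes
the cost by at most a constant factor.

Let us call a finitely generated group $K$ {\it tame} if for every finitely generated
subgroup $P$ of $K$ and every normal subgroup $N$ of $P$ there is a finite set
$Y \subseteq N$ for which the cost of $f \in N$ is bounded by a polynomial in $|f|_K.$
Finitely generated subgroups of a tame group are tame. They have at most polynomial
distortion (take $N=P$). They also satisfy the ascending chain condition on normal
subgroups, since each normal subgroup is the normal closure of a finite set.

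\begin{Lem} \label{prod}
The direct product of two tame groups is tame.
\end{Lem}

\begin{proof}
Let $P \le K_1 \times K_2$ be finitely generated, with projections $P_1,P_2,$ and let $N$
be normal in $P.$ The projection $N_1$ of $N$ to $K_1$ is normal in $P_1,$ and
$N_2=N \cap K_2$ is normal in $P_2.$ Let $Y_1 \subseteq N_1$ and $Y_2 \subseteq N_2$ be the
finite sets provided by tameness. Let $Y$ consist of $Y_2$ and of lifts to $N$ of the
elements of $Y_1.$

Given $f \in N$ of length $n$ in $K_1 \times K_2,$ express its first coordinate at a cost
polynomial in $n,$ and lift the expression to $P.$ We obtain an element $f' \in N$ of
polynomial cost such that $f'^{-1}f \in N_2.$ The latter element has polynomial length,
and hence polynomial cost in $P_2.$ Lifting the conjugators, we see that it has polynomial
cost in $P.$
\end{proof}

\begin{Prop} \label{wreath}
If $K$ is tame, then so is $K \Wr \Z.$
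\end{Prop}

\begin{proof}
In this proof $t$ denotes the generator of $\Z.$ The base group is
$\bigoplus_{i \in \Z}K_i,$ where $K_i=K_0^{t^i}$ is a copy of $K,$ and $f(i) \in K$ is the
$i$-th coordinate of an element $f$ of the base. If $f$ has length at most $n,$ then
$f(i)=1$ for $|i|>n,$ and $|f(i)|_K \le n$ for all $i.$

Let $P$ be a finitely generated subgroup of $K \Wr \Z$ and $N$ a normal subgroup of $P.$
We begin with several reductions. If $P$ lies in the base, then it lies in the product of
finitely many $K_i,$ and Lemma \ref{prod} applies. Assume that it does not. If $y \in N$
maps to a generator of the image of $N$ in $\Z,$ then every $f \in N$ of length $n$ equals
$y^kf',$ where $|k| \le n$ and $f'$ is in the base. So we may assume that $N$ lies in the
base.

Suppose that $\tau \in K \Wr \Z$ maps to $d>0$ in $\Z.$ The base is the direct sum of the
conjugates of $K_0 \times \dots \times K_{d-1}$ by the powers of $\tau,$ so the subgroup
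generated by the base and $\tau$ is $K^d \Wr \str\tau.$ It has finite index, hence is
undistorted, and $K^d$ is tame. If this subgroup contains $P,$ we may therefore replace
$K$ and $t$ by $K^d$ and $\tau.$ Taking for $\tau$ an element of $P$ whose image generates
the image of $P,$ we arrange that $t \in P.$ Then $P=\str{t,S}$ for a finite subset $S$ of
the base, and the intersection $P^\circ$ of $P$ with the base is generated by the
conjugates of $S$ by powers of $t.$ All coordinate projections of $P^\circ$ are equal to
one finitely generated subgroup $Q$ of $K.$

Next we apply the argument of Hilbert's basis theorem (cf.\ \cite{Dong2} for finite $K$).
The elements of $N$ supported in $[0,m]$ project at the coordinate $0$ onto a normal
subgroup of $Q.$ These subgroups increase with $m,$ and so become constant from some $m$
on. Hence an element of $N$ supported in $[i,j],$ where $j>i+m,$ can be multiplied by an
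element of $N$ supported in $[i,i+m]$ so that the product is supported in $[i+1,j].$ It
follows that $N$ is generated by elements supported in intervals of the form $[i,i+m].$
Increasing $m,$ we may assume that $m \ge 1$ and that each element of $S$ is supported in
such an interval too.

It is enough to bound the cost with conjugators taken in the finitely generated group
$\str{P^\circ,t^m}.$ So we replace $P$ by this group, and $K,t$ by $K^m,t^m.$ Every
interval $[i,i+m]$ is covered by two adjacent new coordinates. With $S$ and $Q$ chosen
anew, we arrive at the following situation:
$$
P=\str{t,S},\quad S \subseteq K_0 \times K_1,\quad
N=\str{N_i : i \in \Z},\ \text{ where } N_i=N \cap (K_i \times K_{i+1}).
$$

We write elements of $K_0 \times K_1$ as pairs. The group $Q$ is generated by the
coordinates $\sigma_0,\sigma_1$ of the pairs $\sigma \in S.$ Each $N_i$ is normal in
$P^\circ.$ Hence the groups $A_0$ and $A_1$ of first and of second coordinates of elements
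of $N_0$ are normal in $Q,$ and so is
$$
D=\{\delta \in K : (\delta,1) \in N\}.
$$
Since $N$ is invariant under $t,$ an element of the base with only one non-trivial
coordinate belongs to $N$ if and only if that coordinate belongs to $D.$ Let $C$ be the
preimage in $Q$ of the centre of $Q/D.$

\begin{Claim} \label{central}
We have $A_0 \cap A_1 \le C.$ If $(\alpha,\beta) \in N_0$ and $\alpha \in C,$ then
$\beta \in C.$
\end{Claim}

\begin{proof}
Let $(\alpha,\beta) \in N_0$ and $\sigma \in S.$ The commutators of $(\alpha,\beta)$ with
$\sigma^{t^{-1}},$ $\sigma^t$ and $\sigma$ lie in $N.$ This means that
$$
[\alpha,\sigma_1] \in D,\qquad [\beta,\sigma_0] \in D,\qquad
([\alpha,\sigma_0],[\beta,\sigma_1]) \in N_0.
$$
By the first two relations, an element of $A_0 \cap A_1$ commutes modulo $D$ with all
generators of $Q.$ If $\alpha \in C,$ then $[\alpha,\sigma_0] \in D,$ and the third
relation gives $[\beta,\sigma_1] \in D.$ Together with the second one, this yields
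$\beta \in C.$
\end{proof}

Let $M$ be the group of elements of $N$ with all coordinates in $C.$ As $C$ is the normal
closure in $Q$ of a finite set, the abelian group $A=C/D$ is finitely generated. Reducing
the coordinates modulo $D$ maps $M$ onto a $\Z[t^{\pm1}]$-submodule $\overline M$ of the
base of $A \Wr \Z.$ This submodule is finitely generated, the ring being Noetherian.
Choose finite sets $Y_1 \subseteq N_0,$ $Y_2 \subseteq M$ and $Y_3 \subseteq N \cap K_0$
such that the first coordinates of $Y_1$ and of $Y_3$ have normal closures $A_0$ and $D$ in
$Q,$ respectively, and the image of $Y_2$ generates the module $\overline M.$ We shall show
that $Y=Y_1 \cup Y_2 \cup Y_3$ is as required.

Expressions in $Q$ can be {\it lifted to the position} $i$ as follows. In a word $g$ in the
generators of $Q$ replace each letter $\sigma_0$ by $\sigma$ and each letter $\sigma_1$ by
$\sigma^{t^{-1}}.$ This gives $\tilde g \in P^\circ$ with $\tilde g(0)=g.$ For
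$y \in Y_1 \cup Y_3,$ the lift of the factor $y(0)^g$ is $y^{\tilde g t^i}.$ It lies in
$N_i$ and has $i$-th coordinate $y(0)^g;$ if $y \in Y_3,$ its other coordinates are trivial.
Lifting multiplies the cost by at most a constant times $1+|i|.$

Let now $f \in N$ have length at most $n$ in $K \Wr \Z.$ Below, `polynomial' means bounded
by a polynomial in $n$ that does not depend on $f.$ Since the groups $N_i$ normalize each
other, $f$ is a product $\prod_i h_i$ of elements $h_i \in N_i,$ almost all trivial, taken
in increasing order of $i.$ We have no bound on the $h_i,$ but we can recover them
economically modulo $M.$

Indeed, $f(i)=h_{i-1}(i)\,h_i(i)$ belongs to $A_1A_0,$ and $f(i) \equiv h_i(i)$ modulo
$A_1.$ The group $A_1A_0$ is the normal closure in $Q$ of the first coordinates of $Y_1$
together with a finite subset of $A_1.$ For $|i| \le n,$ tameness of $K$ provides an
expression of $f(i)$ of polynomial cost in terms of this set. Delete the factors coming
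from the subset of $A_1,$ and lift what remains to the position $i.$ We obtain an element
$h_i' \in N_i$ of polynomial cost with $h_i'(i) \equiv f(i)$ modulo $A_1.$ For $|i|>n$ the
same congruence holds with $h_i'=1.$ Thus, for every $i,$ the $i$-th coordinate of
$h_i'^{-1}h_i$ lies in $A_0 \cap A_1.$ By Claim \ref{central}, $h_i'^{-1}h_i \in M.$ As $M$
is normal in $P,$ we conclude that
$$
f=f'g,
$$
where $f'=\prod_{|i| \le n} h_i'$ has polynomial cost, and $g \in M$ has polynomial length.

Each coordinate of $g$ is an element of $C$ of polynomial length in $K.$ By tameness, it is
a product of polynomially many conjugates of elements of a fixed finite subset of $C,$ so
its image in $A$ has polynomial length. Hence the image $\overline g$ of $g$ has polynomial
length in $A \Wr \Z.$ It belongs to the subgroup generated by $t$ and the image of $Y_2.$ By
the theorem of Davis and Olshanskii, $\overline g$ is a word of polynomial length in these
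generators. The exponent sum of $t$ in this word is zero. So the same word in $t$ and $Y_2$
represents an element $g' \in M$ of polynomial cost.

Finally, $g'^{-1}g$ has polynomial length, and all its coordinates lie in $D.$ Express each
non-trivial coordinate at polynomial cost in terms of the first coordinates of $Y_3,$ and
lift the expression to the corresponding position. This shows that $g'^{-1}g$ has polynomial
cost, and therefore so has $f=f'g'(g'^{-1}g).$
\end{proof}

\begin{Th} \label{dichotomy}
Let $G$ be a finitely generated subgroup of $\PL_+([0,1]).$

{\em (i)} If $G$ is not solvable, in particular if $G=F,$ then $G$ has a three-generated
subgroup of at least exponential distortion.

{\em (ii)} If $G$ is solvable, then every finitely generated subgroup of $G$ has at most
polynomial distortion in $G.$

{\em (iii)} If $G$ is a solvable subgroup of $F,$ then $G$ has at most polynomial
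distortion in $F,$ and membership in $G$ of elements of $F$ is decidable.
\end{Th}

\begin{proof}
(i) Every finitely generated non-solvable subgroup of $\PL_+([0,1])$ contains a copy of $B$
\cite[Corollary 1.1]{BBH}, and Proposition \ref{exp} applies.

(ii) Put $G_0=1$ and $G_{k+1}=\bigoplus_{\Z}(G_k \Wr \Z).$ Bleak \cite{Ble} proved that
every solvable subgroup of $\PL_+([0,1])$ embeds in some $G_k.$ A finitely generated subgroup
of $G_{k+1}$ lies in a finite direct power of $K \Wr \Z$ for some finitely generated
$K \le G_k.$ By Lemma \ref{prod}, Proposition \ref{wreath} and induction on $k,$ all
finitely generated subgroups of $G_k$ are tame. Hence $G$ is tame.

(iii) The closure $\Cl(G)$ of $G$ is the group of maps in $F$ that agree with an element of
$G$ on each interval of some finite subdivision of $[0,1]$ \cite[Theorem 5.6]{GolGen}. Golan
and Sapir showed that the closure of a finitely generated subgroup of $F$ is finitely
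generated and undistorted in $F$ \cite[Theorem 1.4]{GolSap}. By (ii), it suffices to see
that $\Cl(G)$ is solvable.

The split group $G^*$ is generated by the maps that agree with some $g \in G$ on one
component of $\supp(g)$ and are the identity elsewhere. It has the same derived length as
$G$ \cite[Corollary 4.6]{Ble}. Suppose that $f \in \Cl(G)$ is the identity on $[0,\xi]$ and
agrees with $g \in G$ on the next interval $[\xi,\eta]$ of the subdivision. Then $g$ fixes
$\xi,$ so the map $g^+$ equal to the identity on $[0,\xi]$ and to $g$ on $[\xi,1]$ lies in
$G^*.$ The map $f(g^+)^{-1}$ is the identity on $[0,\eta]$ and agrees with elements of $G$ on
the remaining intervals. Starting with $\xi=0$ and repeating this step, we obtain
$\Cl(G) \le G^*.$

Thus the distortion of $G$ in $F$ is bounded by a polynomial. To test whether a given
element of $F$ lies in $G,$ compare it with all words in the generators of $G$ whose length
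is within this bound.
\end{proof}

It remains to treat intersections. We use Lemma \ref{inj} again, with $\nu$ now
describing one step of a computation. Counter machines were applied to submonoids of
$\Z \Wr \Z$ in \cite{LSZ}. Here the arithmetic of the machine comes from an element that
translates different lines at different speeds; a related device appears in \cite{Kaz}
for right-angled Artin groups.

\begin{Th} \label{inter}
The group $(\Z \Wr \Z)^3,$ and hence $F,$ contains finitely generated subgroups $H,K$ and
a computable sequence of elements $z_n$ such that

{\em (i)} membership in the set $HK$ is undecidable;

{\em (ii)} the set of those $n$ for which $\str{H,z_n} \cap K$ is trivial is not
recursive.
\end{Th}

\begin{proof}
The group $F$ contains $\Z \Wr \Z$ (see \cite[Lemma 1]{BT}) and $F \times F \times F,$ so
it contains $(\Z \Wr \Z)^3.$

Consider a machine with one integer register and a finite set $\Sigma$ of states. Each
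state $q$ carries one of the following instructions, where $i \in \{2,3\}$:
\begin{itemize}
\item[(M)] multiply the register by $i$ and go to the state $q';$
\item[(D)] if the register is divisible by $i,$ divide it by $i$ and go to $q';$ otherwise
go to $q'';$
\item[(S)] stop.
\end{itemize}
A machine with two counters $k,l$ takes this form when the register holds $2^k3^l.$ By
Minsky's theorem \cite[Chapter 14]{Min}, we can fix a machine and a state $q_0$ so that the
set of $n \ge 1$ for which the computation from the configuration $(q_0,n)$ stops is not
recursive.

Let $*$ be a new symbol. Let $E$ be the free abelian group with basis $e_i(q,n),$ where
$i \in \{1,2,3\},$ $q \in \Sigma \cup \{*\}$ and $n \in \Z.$ Let $t_i$ act on $E$ by taking
each $e_i(q,n)$ to $e_i(q,n+1)$ and fixing $e_j(q,n)$ for $j \ne i.$ The semidirect product
$E \rtimes \str{t_1,t_2,t_3}$ is $(\Z^d \Wr \Z)^3$ with $d=|\Sigma|+1,$ and so is isomorphic
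to a subgroup of finite index in $(\Z \Wr \Z)^3.$ We work in this group. Put
$$
u=t_1t_2t_3,\qquad v=t_1t_2^2t_3^3,
$$
and note that $u^j=v^k$ only for $j=k=0.$

Let $\pi$ be the homomorphism $e_i(q,n) \mapsto e(q,n)$ from $E$ onto the free abelian group
on the symbols $e(q,n).$ Let $K$ be generated by $u$ and all differences
$e_1(q,0)-e_i(q,0).$ Then $K=\ker\pi \rtimes \str u.$

Let $H$ be generated by $v$ and, for each $q \in \Sigma,$ by the following elements,
according to the instruction of $q$:
\begin{itemize}
\item[(M)] $e_1(q,0)-3e_i(q',0);$
\item[(D)] $e_i(q,0)-3e_1(q',0),$ and $e_i(q,j)-3e_i(q'',j)$ for $0<j<i;$
\item[(S)] $e_1(q,0).$
\end{itemize}
Then $H=R \rtimes \str v,$ where $R$ is spanned by the conjugates of these elements by powers
of $v.$ Conjugation by $v^k$ takes $e_i(q,j)$ to $e_i(q,j+ik).$ Hence these conjugates can be
indexed as $r_c,$ one for each configuration $c \in \Sigma \times \Z,$ in such a way that
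$$
r_c\pi=e(c)(1-3\nu).
$$
Here $\nu$ is the endomorphism of the free abelian group on the configurations which takes
$e(c)$ to $e(c')$ if the machine passes from $c$ to $c'$ in one step, and to $0$ if the
instruction at $c$ is (S). Thus $R\pi$ is the image of $1-3\nu,$ and by Lemma \ref{inj} the
map $\pi$ is injective on $R.$

\begin{Claim} \label{run}
Let $c$ be a configuration. The element $e(c)$ lies in $R\pi$ if and only if the computation
from $c$ stops. Some non-zero multiple of $e(c)$ lies in $R\pi$ if and only if this
computation visits only finitely many configurations.
\end{Claim}

\begin{proof}
If the computation stops, then $e(c)\nu^k=0$ for some $k,$ and $e(c) \in R\pi$ by
\eqref{geom}. For the converse, map $e(c')$ to $0 \in \Z/2\Z$ if the computation from $c'$
stops, and to $1$ otherwise. This homomorphism vanishes on $R\pi.$

If the computation enters a cycle, then $e(c)\nu^j=e(c)\nu^k$ for some $j<k,$ and
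\eqref{geom} gives $(3^{k-j}-1)e(c) \in R\pi.$ Suppose, finally, that it neither stops nor
repeats a configuration. Map $e(c')$ to $3^{j-k} \in \Q$ if $e(c')\nu^j=e(c)\nu^k$ for some
$j,k \ge 0,$ and to $0$ if there are no such $j,k.$ Since the elements $e(c)\nu^k$ are
distinct, the difference $j-k$ is determined by $c'.$ The resulting homomorphism vanishes on
every $e(c')(1-3\nu)$ and takes $e(c)$ to $1.$ So no non-zero multiple of $e(c)$ lies in
$R\pi.$
\end{proof}

We have $HK \cap E=R+\ker\pi.$ Therefore $e_1(q_0,n) \in HK$ if and only if
$e(q_0,n) \in R\pi,$ and (i) follows from Claim \ref{run}.

For (ii), put
$$
z_n=e_1(*,0)-e_2(*,0)+e_1(q_0,n).
$$
The intersection $\str{H,z_n} \cap K$ consists of those elements
$$
y=\rho+\sum_{k \in \Z} l_k\, z_n^{v^k}
\qquad (\rho \in R,\ l_k \in \Z,\ \text{almost all } l_k=0)
$$
for which $y\pi=0.$ The part of $y\pi$ involving the symbol $*$ is
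$\sum_k l_k\,(e(*,k)-e(*,2k)).$ If it vanishes, then $l_k=0$ for all $k \ne 0$: otherwise,
for $k$ of greatest absolute value with $l_k \ne 0,$ the term $e(*,2k)$ would survive. So the
intersection consists of the elements $y=\rho+l_0z_n$ with $\rho\pi=-l_0\,e(q_0,n).$ Such an
element is trivial if $l_0=0,$ since $\pi$ is injective on $R.$ It is non-trivial if
$l_0 \ne 0,$ since it involves $e_1(*,0).$

By Claim \ref{run}, the intersection is non-trivial exactly when the computation from
$(q_0,n)$ visits finitely many configurations. If this property of $n$ were decidable, we
could decide whether the computation stops. When the property fails, it does not stop; when
the property holds, we run the machine until it stops or repeats a configuration. This
contradicts the choice of the machine.
\end{proof}

\end{document}
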